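\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{comment}[theorem]{Comment}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Exact moderate deviations for weakly dependent triangular
arrays and applications}\vskip15pt
\textbf{Abstract}
\end{center}

We determine how far Cram\'er's formula for the tail of a sum remains valid
under mixing. For bounded sequences with geometric strong mixing or
$\tau$-dependence coefficients, it holds up to $o((n\log n)^{1/4})$ standard
deviations. This range cannot be enlarged, even for stationary absolutely
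regular signs. We also find the exact range for all semi-exponential mixing
rates and tails, and for random fields with exponential or stretched
exponential mixing. A main tool is a cumulant inequality with the optimal
power of $k!$, valid in every dimension. Applications concern linear
processes, kernel estimators and several classes of dependent variables.

\section{Introduction}

For sums of i.i.d.\ variables with an exponential moment, Cram\'er (1938) and
Petrov gave an asymptotic equivalent of $\PP(S_n>x\sigma_n)$ for
$x=o(\sqrt n)$, where $\sigma_n^2=\mathrm{Var}(S_n)$. The corresponding zones
under semi-exponential moments are due to Linnik, Petrov and Nagaev (see
Ibragimov and Linnik (1971)).

For mixing sequences, most of the progress concerns the logarithm of this
probability, that is, the moderate deviation principle (MDP). Merlev\`ede and
Peligrad (2009) proved the functional MDP for bounded geometrically
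$\tau$-dependent sequences when the speed satisfies $na_n^2\to\infty$, which
corresponds to $x=o(n^{1/4})$. Merlev\`ede, Peligrad and Rio (2009, 2011)
reached $x=o(\sqrt n/(\log n\log\log n))$ and treated semi-exponential rates
and tails.

Equivalents of the probability itself have been obtained from cumulants. For
bounded geometrically strongly mixing variables, the classical bound on the
$k$th cumulant is $nC^k(k!)^2$, and it yields the zone $o(n^{1/6})$. The known
bounds give smaller zones for slower rates or unbounded variables. See Saulis
and Statulevi\v{c}ius (1991, Chapter 4), Doukhan and Neumann (2007) and the
survey by D\"oring, Jansen and Schubert (2022). Other results of Cram\'er type
concern local dependence (Heinrich (1982), Fang and Koike (2023)), conditions
of $\phi$-mixing type (Fan (2019)) or self-normalized block sums (Chen, Shao,
Wu and Xu (2016)); see also Jirak (2026). To our knowledge, the true zone
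under strong mixing was not known.

In this paper we find it. In the setting of Merlev\`ede and Peligrad, the
condition which is necessary and sufficient for Cram\'er's formula to hold
throughout the class is $na_n^2\log n\to\infty$. So their exponent, which is
not the boundary for the MDP, is the boundary for exact asymptotics.

Let $V\subset\mathbf{Z}^d$ have $n\ge2$ elements and let $(X_i)_{i\in V}$ be
centered real random variables. They may depend on $n$, and no stationarity is
assumed. Write $X_A=(X_i)_{i\in A}$ and $S_n=\sum_{i\in V}X_i$. Distances are
taken in the supremum norm. We fix $K\ge1$, $b\ge0$ and $\gamma>0$, and assume
\begin{equation}
\|X_i\|_j\le Kj^b\qquad\text{for all }i\in V,\ j\ge1,\label{T}
\end{equation}
\begin{equation}
|\Cov(f(X_A),g(X_B))|\le K(|A|+|B|)^K\exp(-r^\gamma/K).\label{D}
\end{equation}
In (\ref{D}), $A$ and $B$ are at distance at least $r\ge1$, and $f,g$ are
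bounded by $1$ and $1$-Lipschitz for the $\ell^1$ norm. \emph{When $d=1$, we
require (\ref{D}) only for $A$ to the left of $B$.} This condition, of the
type introduced by Doukhan and Louhichi (1999), holds for strongly mixing and
for $\tau$-dependent sequences with coefficients $O(\exp(-cr^\gamma))$.
Condition (\ref{T}) means boundedness if $b=0$, and tails
$O(\exp(-ct^{1/b}))$ otherwise. Let $\Gamma_k$ denote the $k$th cumulant and
put
\[
\nu=\max\Big(1+\frac d{2\gamma},\ \frac d\gamma+b\Big).
\]

\begin{theorem}\label{cum}
Under (\ref{T}) and (\ref{D}) there is $D=D(K,d,\gamma,b)$ such that
\begin{equation}
|\Gamma_k(S_n)|\le nD^k(k!)^\nu\qquad\text{for all }k\ge2.\label{cb}
\end{equation}
\end{theorem}

For bounded geometrically mixing sequences the power of $k!$ is thus $3/2$
instead of $2$. To state the result on tails, set
\[
\Lambda_n=\begin{cases}(n\log n)^{1/(4\nu-2)}&\text{if }\frac d{2\gamma}+b<1,\\
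n^{1/(4\nu-2)}&\text{if }\frac d{2\gamma}+b\ge1.\end{cases}
\]
Fix any integer $k_*\ge4$ with $(\Lambda_n/\sqrt n)^{k_*}=o(n^{-4})$, and define
\[
H_n(z)=\sum_{k=2}^{k_*}\Gamma_k(S_n)\frac{z^k}{k!},\qquad
L_n(x)=\frac{x^2}2+H_n(s)-sx\sigma_n,
\]
where $s$ is the smallest nonnegative solution of $H_n'(s)=x\sigma_n$. This is
the Cram\'er series built on the first $k_*$ cumulants. If
$\sigma_n^2\asymp n$ and $x=o(\sqrt n)$, then
\begin{equation}
L_n(x)=\frac{\Gamma_3(S_n)}{6\sigma_n^3}x^3
+\frac{\sigma_n^2\Gamma_4(S_n)-3\Gamma_3(S_n)^2}{24\sigma_n^6}x^4
+O\Big(\frac{x^5}{n^{3/2}}\Big).\label{series}
\end{equation}

\begin{definition}
Let $\Phi$ be the standard normal distribution function. We call $[0,x_n]$ a
Cram\'er zone if, uniformly for $0\le x\le x_n$,
\[
R_n(x):=\frac{\PP(S_n>x\sigma_n)}{(1-\Phi(x))\exp(L_n(x))}\longrightarrow1 .
\]
\end{definition}

\begin{theorem}\label{main}
Assume (\ref{T}), (\ref{D}) and $\sigma_n>0$. Suppose that $d=1$ or
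$\frac d{2\gamma}+b\ge1$. Let
$\Delta_n=\min(\sigma_n\Lambda_n/\sqrt n,\ \sigma_n^3/n)$. There are positive
constants $c,C$, depending only on $K,d,\gamma,b,k_*$, such that
\[
|R_n(x)-1|\le C\,\frac{1+x}{\Delta_n}\qquad\text{for }0\le x\le c\Delta_n .
\]
If $d\ge2$ and $\frac d{2\gamma}+b<1$, the same holds with $n^{1/(4\nu-2)}$ in
place of $\Lambda_n$.
\end{theorem}

Note that $\Delta_n\asymp\Lambda_n$ when $\sigma_n^2\asymp n$. In the next two
statements $V=\{1,\dots,\ell\}^d$ and $n=\ell^d$.

\begin{theorem}\label{opt}
Let $d,\gamma,b$ be arbitrary, let $\varepsilon>0$, and let $\mathcal N$ be an
infinite set of positive integers. There is a strictly stationary centered
field which satisfies (\ref{T}) and (\ref{D}) for some $K$, has
$\inf_n\sigma_n^2/n>0$, and is such that
\[
\limsup_{\ell\in\mathcal N,\ \ell\to\infty}R_n(\varepsilon\Lambda_n)=\infty .
\]
If $d=1$, it is absolutely regular with $\beta(r)\le C\exp(-cr^\gamma)$. If
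$\frac d{2\gamma}+b<1$, it consists of symmetric signs, any $k_*$ of which are
independent. Moreover, the exponent $\nu$ in (\ref{cb}) cannot be lowered.
\end{theorem}

Theorems \ref{main} and \ref{opt}, together with (\ref{series}), give:

\begin{corollary}\label{iff}
Consider the class of arrays with $\liminf\sigma_n^2/n>0$ that satisfy
(\ref{T}) and (\ref{D}) for some $K$ independent of $n$.

(i) Let $d=1$ or $\frac d{2\gamma}+b\ge1$. Then $[0,x_n]$ is a Cram\'er zone
for every array in the class if and only if $x_n=o(\Lambda_n)$.

(ii) For any $d$, the relation $\PP(S_n>x_n\sigma_n)\sim1-\Phi(x_n)$ holds for
every array in the class and all $0\le x_n=o(n^{1/6})$ if and only if
$d/\gamma+b\le2$.
\end{corollary}

\begin{comment}
Let $d=1$. If $\frac1{2\gamma}+b\ge1$, our zone is the whole range of the MDP
of Merlev\`ede, Peligrad and Rio (2011). If $\frac1{2\gamma}+b<1$, their MDP
extends beyond $\Lambda_n$ by a power of $n$. So the logarithmic and the exact
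asymptotics have different ranges, in contrast with the i.i.d.\ case.
\end{comment}

\begin{remark}
When $d\ge2$ and $\frac d{2\gamma}+b<1$, which requires mixing faster than
exponential, we find the zone only up to a power of $\log n$. The remainder in
Theorem \ref{main} is not claimed to be optimal for small $x$.
\end{remark}

Several ingredients are classical. Expanding $\prod(1+(e^{zU_j}-1))$ over
connected sets is the method of Heinrich (1982, 1990) for $m$-dependent
variables, and the induction on ratios in Section \ref{s1} is the usual one
for cluster expansions (Dobrushin (1996)). Lemma \ref{LB} follows Rudzkis,
Saulis and Statulevi\v{c}ius (1978). Perturbations invisible to all small
marginals were used against the central limit theorem by Bradley and Pruss
(2009). Theorem \ref{cum} rests on an induction on the order $k$, with a block
size depending on $k$. The logarithm in Theorem \ref{main} lies beyond the
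range given by (\ref{cb}). We reach it by expanding $e^{zU_j}$ around a small
constant instead of $1$.

\section{Applications}

\subsection{Linear processes with dependent innovations}

\begin{proposition}
Let $(\xi_i)_{i\in\mathbf Z}$ be a strictly stationary centered sequence
satisfying (\ref{T}) and (\ref{D}), with spectral density bounded away from
zero. Let $S_n=\sum_{i=1}^nc_{ni}\xi_i$, where
$0<n\max_ic_{ni}^2\le C\sum_ic_{ni}^2$. Then $[0,x_n]$ is a Cram\'er zone
whenever $x_n=o(\Lambda_n)$.
\end{proposition}

\noindent\textbf{Proof.} Normalize so that $\max_i|c_{ni}|=1$. The variables
$c_{ni}\xi_i$ satisfy (\ref{T}) and (\ref{D}) with the same $K$, and
$\sigma_n^2\ge c\sum_i c_{ni}^2\ge c'n$. Apply Theorem \ref{main}.

\subsection{Kernel density estimators}

Let $(Y_i)$ be strictly stationary and geometrically strongly mixing. Assume
that $Y_0$ has a bounded density $f$, continuous and positive at $y$, and that
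the pairs $(Y_0,Y_i)$, $i\ge1$, have uniformly bounded densities. Let
$\mathcal K$ be bounded and integrable with integral $1$, and let
$f_n(y)=(nh_n)^{-1}\sum_{i=1}^n\mathcal K((y-Y_i)/h_n)$.

\begin{proposition}
If $h_n\to0$ and $\liminf nh_n^4>0$, then for all $0\le x_n=o((nh_n)^{1/6})$,
\[
\PP\Big(f_n(y)-\E f_n(y)>x_n\sqrt{\mathrm{Var}f_n(y)}\Big)\sim1-\Phi(x_n).
\]
\end{proposition}

This is the zone of the independent case, and $h_n\asymp n^{-1/5}$ is allowed.

\medskip\noindent\textbf{Proof.} Let $X_i$ be $\mathcal K((y-Y_i)/h_n)$ minus
its mean. A joint cumulant of fixed order is $O(h_n)$, and it is $O(h_n^2)$ if
two of its indices differ. By Lemma \ref{LA}, the terms of the second kind
contribute $O(nh_n^2|\log h_n|^k)$ to $\Gamma_k(S_n)$. Hence
$\sigma_n^2\asymp nh_n$ and $\Gamma_k(S_n)=O(nh_n)$, so that
$L_n(x_n)=O(x_n^3/\sqrt{nh_n})$. Finally,
$\Delta_n\ge c\min(n^{1/4}h_n^{1/2},n^{1/2}h_n^{3/2})\ge c'(nh_n)^{1/6}$.

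\subsection{Some classes of dependent variables}

For the coefficients $\tau(r)$ of Dedecker and Prieur (2004), the covariance in
(\ref{D}) is at most $|B|\tau(r)$. Under strong mixing it is at most
$4\alpha(r)$. We first consider the class studied by Merlev\`ede and Peligrad
(2009).

\begin{proposition}
Let $(X_i)$ be strictly stationary, centered and bounded, with
$\sigma_n^2\to\infty$ and geometrically decreasing $\tau(r)$ or $\alpha(r)$.
Let $\kappa_k=\lim\Gamma_k(S_n)/n$. If $x_n=o((n\log n)^{1/4})$, then
uniformly for $0\le x\le x_n$,
\[
\PP(S_n>x\sigma_n)\sim(1-\Phi(x))\exp\Big(
\frac{\kappa_3}{6\kappa_2^{3/2}}\frac{x^3}{\sqrt n}
+\frac{\kappa_2\kappa_4-3\kappa_3^2}{24\kappa_2^3}\frac{x^4}n\Big).
\]
For any other positive sequence $x_n$, this fails for some $(X_i)$ in the
class.
\end{proposition}

\noindent\textbf{Proof.} Lemma \ref{LA} gives $\Gamma_k(S_n)=n\kappa_k+O(1)$,
so $\kappa_2>0$. Use (\ref{series}) and Theorems \ref{main} and \ref{opt} with
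$\nu=3/2$.

\medskip
The squares of the bounded ARCH($\infty$) processes in Merlev\`ede, Peligrad
and Rio (2011, Section 2.1.3) have $\gamma=1/2$ and $b=0$. If their limiting
variance is positive, the normal approximation therefore holds in the full
zone $o(n^{1/6})$.

In any dimension, (\ref{D}) holds for functionals of an i.i.d.\ field
$(\xi_i)$ such that
$\|X_i-\E(X_i|\xi_j,|j-i|<r)\|_1\le C\exp(-cr^\gamma)$. To see this, replace
each variable by its conditional expectation at radius $r/2$. It also holds
for strongly mixing fields whose coefficients grow polynomially with the sizes
of the sets. For bounded fields with exponential decay, $\sigma_n^2\asymp n$
and $d\ge2$, the normal approximation thus holds for $x=o(n^{1/(4d-2)})$, and
this zone is optimal.

\section{Proofs}

Unless otherwise stated, $c$ and $C$ are positive constants that depend only
on $K,d,\gamma,b,k_*$ and may change from line to line. When $d=1$ we take
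$V=\{1,\dots,n\}$, since increasing relabelling preserves (\ref{D}).

\subsection{Proof of Theorem \ref{cum}}\label{s1}

We argue by induction on $k$, for all families satisfying (\ref{T}) and
(\ref{D}) at once. We choose, in this order, $M$ large, $\delta$ small, $k_0$
large and $D$ large. Constants $C$ do not depend on these four numbers. For
$k\le k_0$, (\ref{cb}) follows from Lemma \ref{LA}. Let $k>k_0$ and put
\[
r=\lceil(KMk)^{1/\gamma}\rceil,\qquad m=r^d,\qquad L=\delta Dk^{\nu-1}\ge1 .
\]
Tile $\mathbf Z^d$ with cubes of side $r$, indexed by $\mathbf Z^d$, and keep
those that meet $V$. Let $U_a$ be the sum over the cube $a$, and
$U_J=\sum_{a\in J}U_a$. All sets $J$ below have at most $k$ elements.

\medskip\noindent\emph{Step 1: one cube.} We claim that
\begin{equation}
\|U_a\|_j\le CLj\max(1,j/k)^b\qquad(j\ge1).\label{one}
\end{equation}
It is enough to treat even $j$. By the definition of $\nu$, we have
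$\sqrt m\le C_Mk^{\nu-1}$ and $mk^b\le C_Mk^\nu$. Let $0<\epsilon<1$. For
$j_0<j\le\epsilon k$, the induction hypothesis and Lemma \ref{LB}(i) give
\[
\|U_a\|_j\le CD(\sqrt{jm}+j^\nu)
\le CDjk^{\nu-1}(C_Mj_0^{-1/2}+\epsilon^{\nu-1})\le Lj
\]
for suitable $j_0$ and $\epsilon$ depending on $M,\delta$ but not on $D$. Here
we used $\nu>1$. For $j\le j_0$, Lemmas \ref{LA} and \ref{LB}(i) give
$\|U_a\|_j\le C_{j_0}\sqrt m$. For $j>\epsilon k$ we use
$\|U_a\|_j\le Kmj^b$. Both bounds imply (\ref{one}) once $D$ is large.

\medskip\noindent\emph{Step 2: several cubes.} Let $y>0$, $v=\max(1,y/k)$ and
$\lambda=c/(Lv^b)$. For $c$ small, (\ref{one}) with $j=2x$ gives
$\PP(\lambda|U_a|\ge x)\le e^{-2x}$ for $1\le x\le y$. Hence
$\E\exp\min(\lambda|U_a|,y)\le4$. Divide $J$ into at most $Cv^{d/\gamma}$
classes so that cubes in one class are at distance at least $rv^{1/\gamma}$.
Lemma \ref{LC} applies to each class, because $K(km)^Ke^{2y-Mkv}\le1$. Thus
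\[
\PP(|U_J|\ge CLv^{b+d/\gamma}y)\le Cv^{d/\gamma}5^{|J|}e^{-y}.
\]
Integrating, we obtain
\begin{equation}
\|U_J\|_j\le C_1L(j+|J|)\qquad(1\le j\le4k).\label{many}
\end{equation}

\noindent\emph{Step 3: generating series.} We work with power series modulo
$z^{k+1}$, with the submultiplicative norms
$\|f\|_\theta=\sum_{j\le k}|f_j|\theta^j$. Taking expectations term by term,
let
\[
\varphi_J=\E e^{zU_J},\qquad
\hat\varphi_J=\E\prod_{a\in J}(e^{zU_a}-1)
=\sum_{I\subset J}(-1)^{|J\setminus I|}\varphi_I .
\]
Let $\theta_1=1/(2eC_1L)$. By (\ref{many}) and $(j+|J|)^j/j!\le e^{j+|J|}$, we
have $\|\varphi_J\|_{\theta_1}\le2e^{|J|}$. The series $\hat\varphi_J$ has no
term of degree less than $|J|$. So, in the norm $\|\cdot\|=\|\cdot\|_\theta$
with $\theta=\eta\theta_1/(4e)$,
\begin{equation}
\|\hat\varphi_J\|\le\eta^{|J|}.\label{poly}
\end{equation}
The small constant $\eta=\eta(d)$ is chosen below.

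Suppose that $J=I\cup I'$, where the cubes of $I$ are at distance at least
$tr$ from those of $I'$, with $t\ge1$. If $d=1$, suppose also that $I$ lies on
one side of $I'$. The variables $W=U_I/(5C_1kL)$ and $W'=U_{I'}/(5C_1kL)$ have
$L^{4k}$ norm at most $1$. Truncate them at the level $T$ given by
$T^k=\exp(Mkt^\gamma/3)$. For $i+j\le k$, (\ref{D}) yields
\[
|\Cov(W^i,W'^j)|\le k^2T^kK(km)^Ke^{-Mkt^\gamma}+CT^{-k}\le e^{-Mkt^\gamma/4}.
\]
Since $5C_1L\theta\le1$, it follows that
\begin{equation}
\|\varphi_J-\varphi_I\varphi_{I'}\|\le e^{2k-Mkt^\gamma/4}
\le e^{-Mkt^\gamma/5}.\label{fac}
\end{equation}

We now prove by induction on $|J|$ that
\begin{equation}
\|\varphi_J/\varphi_{J\setminus a}-1\|\le1/2\label{ratio}
\end{equation}
for every $a\in J$ if $d\ge2$, and for $a=\max J$ if $d=1$. Call two cubes
neighbors if their indices are at distance $1$, and let $\bar P$ be the union
of $P$ and its neighbors. Expand $\prod_{a'\in J}(1+(e^{zU_{a'}}-1))$ and sort
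the terms by the connected component $P$ of $a$. This gives
\[
e^{zU_J}=e^{zU_{J\setminus a}}+\sum_{P}e^{zU_{J\setminus\bar P}}
\prod_{a'\in P}(e^{zU_{a'}}-1),
\]
where $P$ is connected and $a\in P\subset J$. By (\ref{fac}), the expectation
of the sum is $\sum_P\hat\varphi_P\varphi_{J\setminus\bar P}$, up to an error
of norm at most $4^ke^{-Mk/5}$. Removing cubes one at a time (from the right
if $d=1$), the induction hypothesis gives
$\|\varphi_{J\setminus\bar P}/\varphi_{J\setminus a}\|\le2^{3^d|P|}$ and
$\|1/\varphi_{J\setminus a}\|\le2^k$. There are at most $C_d^j$ sets $P$ of
size $j$. By (\ref{poly}), the left side of (\ref{ratio}) is at most
$\sum_{j\ge1}(C_d2^{3^d}\eta)^j+8^ke^{-Mk/5}$. This is at most $1/2$ for
$\eta$ small and $M$ large.

Consequently $\|\log\varphi_J\|\le k$ and $\|1/\varphi_J\|\le2^{|J|}$. In the
situation of (\ref{fac}) we also get
\begin{equation}
\|\log\varphi_J-\log\varphi_I-\log\varphi_{I'}\|\le2^{k+1}e^{-Mkt^\gamma/5}.
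\label{logfac}
\end{equation}

\noindent\emph{Step 4: summation.} By multilinearity of cumulants,
\[
\Gamma_k(S_n)=\sum_{1\le|J|\le k}\Gamma^J,\qquad
\Gamma^J=\sum_{J'\subset J}(-1)^{|J\setminus J'|}\Gamma_k(U_{J'}).
\]
Indeed, $\Gamma^J$ is the sum of the joint cumulants of
$U_{a_1},\dots,U_{a_k}$ with $\{a_1,\dots,a_k\}=J$. Let $t\ge1$ be the least
integer such that $J$ becomes connected when indices at distance at most $t$
are joined. We claim that
\[
|\Gamma^J|\le C^kk!\,\theta^{-k}\exp(-Mk(t-1)^\gamma/5).
\]
For $t=1$ this follows from $\|\log\varphi_{J'}\|\le k$. For $t\ge2$, split
$J$ into two nonempty parts $I,I'$ at distance at least $(t-1)r$, at a largest
gap if $d=1$. Apply (\ref{logfac}) to each $J'$, and note that the alternating
sum of $\Gamma_k(U_{J'\cap I})+\Gamma_k(U_{J'\cap I'})$ vanishes.

At most $n(Ct^d)^k$ sets $J$ have a given value of $t$. For $M$ large,
summation over $t$ gives
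\[
|\Gamma_k(S_n)|\le nk!(CL)^k\le n(Ce^{\nu-1}\delta D)^k(k!)^\nu .
\]
We take $\delta\le1/(Ce^{\nu-1})$, and the induction is complete.

\subsection{Proof of Theorem \ref{main}}\label{s2}

In the case $d\ge2$, $\frac d{2\gamma}+b<1$, the symbol $\Lambda_n$ stands in
this section for $n^{1/(4\nu-2)}$. The main estimate is the following one.

\begin{proposition}\label{lap}
There is $\varepsilon>0$ with the following property. Let
$\theta=\varepsilon\Lambda_n/\sqrt n$ and $p=n\theta^2$. For $n$ large there
is an event $G$, on which $S_n$ is bounded, such that $\PP(G^c)\le e^{-p}$ and
\begin{equation}
|\E(e^{zS_n}I_G)-e^{H_n(z)}|\le n^{-2}e^{H_n(\Re z)}\qquad(|z|\le\theta).
\label{lapl}
\end{equation}
\end{proposition}

We first deduce the theorem, by Cram\'er's change of measure. For $|z|\le1$ we
have $H_n'''(z)=O(n)$ and $H_n''(z)=\sigma_n^2+O(n|z|)$. Hence for
$0\le x\le c\Delta_n$ the point $s$ exists and $s\le\theta/2$. With
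$\sigma^2=H_n''(s)$, we have $\sigma\asymp\sigma_n$ and
$s\sigma=x(1+O(x/\Delta_n))$. Also $|L_n(x)|\le x^2/2$. The theorem is then
trivial for bounded $\Delta_n$, so let $\Delta_n$, and hence $n$, be large.

Let $Q$ be the probability proportional to $e^{sS_n}I_G\PP$, and let
$W=(S_n-x\sigma_n)/\sigma$. By (\ref{lapl}),
\[
\E_Qe^{ivW}=\exp\big(H_n(s+iv/\sigma)-H_n(s)-ivH_n'(s)/\sigma\big)+O(n^{-2})
\]
for real $|v|\le c\Delta_n$ and for complex $|v|\le1$. The exponent is
$-v^2/2+O(|v|^3/\Delta_n)$. The remainder is analytic and vanishes at $0$, so
it is $O(n^{-2}|v|)$ near $0$. Esseen's smoothing inequality gives
$\sup_w|Q(W\le w)-\Phi(w)|\le C/\Delta_n$. Put
$\mathcal R(y)=e^{y^2/2}(1-\Phi(y))$. Then
\begin{align*}
\PP(S_n>x\sigma_n,\,G)&=e^{-sx\sigma_n}\E(e^{sS_n}I_G)\,
\E_Q(e^{-s\sigma W}I_{W>0})\\
&=e^{L_n(x)-x^2/2}\big(\mathcal R(s\sigma)+O(1/\Delta_n)\big).
\end{align*}
For $y\ge0$ we have $\mathcal R(y)\asymp(1+y)^{-1}$ and
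$|\mathcal R'(y)|\le C(1+y)^{-2}$. Thus
$\mathcal R(s\sigma)=\mathcal R(x)+O(1/\Delta_n)$. Finally
$\Delta_n^2\le Cp$, so $\PP(G^c)\le Ce^{-x^2}/\Delta_n$ for $c$ small. This
proves the theorem.

\medskip\noindent\textbf{Proof of Proposition \ref{lap}.} Suppose first that
$\Lambda_n=n^{1/(4\nu-2)}$. Let $q$ be the least even integer above $C_2p$,
where $C_2$ is the constant of Lemma \ref{LB}(ii). Then
$\theta q^{\nu-1}\le C\varepsilon^{2\nu-1}$. So for small $\varepsilon$ the
result follows from Theorem \ref{cum} and that lemma, with
$G=\{\theta|S_n|\le q/10\}$. By (\ref{tailser}), the cumulants of order above
$k_*$ contribute $o(n^{-3})$ to the exponent.

From now on $d=1$ and $\frac1{2\gamma}+b<1$. Thus $\nu=1+\frac1{2\gamma}$ and
$\Lambda_n^{2+2/\gamma}=n\log n$. We choose, in this order, $\rho$ small,
$\delta$ small, $M$ large and $\varepsilon$ small, and then take $n$ large.
Constants $C$ do not depend on these choices. Divide $\{1,\dots,n\}$ into $N$
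consecutive blocks with lengths between $m$ and $2m$, where
\[
m=[\delta\theta^{-2}\log n],\qquad u^2=m\theta^2\sim\delta\log n .
\]
Then $Nu^2\le p$ and $N=o(p)$. The ratio
$m^\gamma/p\sim\delta^\gamma\varepsilon^{-2-2\gamma}$ is as large as we wish.
Each of $p$, $m$ and $1/\theta$ exceeds a fixed power of $n$. Let $U_j$ be the
block sums and put
\[
U_J=\sum_{j\in J}U_j,\quad Z_J=\theta\sum_{j\in J}|U_j|,\quad
q=2[n^\rho],\quad \ell=[n^{\rho/4}],\quad\omega=n^{-\rho/20}.
\]
We write $z=s+it$, with $|z|\le\theta$.

\medskip\noindent\emph{Step 1: truncation and factorization.} Let $U$ be a sum
of at most $2m$ of the variables. For $k\le p(\log n)^{-2\gamma}$, Theorem
\ref{cum} and Lemma \ref{LB}(i) give
$\|\theta U\|_k\le Cu\sqrt k+o(1)k$. For larger $k$,
\[
\|\theta U\|_k\le2K\theta mk^b
\le k\,(\log n)^{C}p^{\frac1{2\gamma}+b-1}=o(1)k .
\]
Summing the exponential series, we get
\begin{equation}
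\E e^{20\theta|U|}\le e^{Cu^2}.\label{blk}
\end{equation}
Apply Lemma \ref{LC} to the odd and to the even blocks of $J$, with
$\lambda=20\theta$ and level $10y$. For $\varepsilon$ small this gives
\begin{equation}
\PP(Z_J\ge y)\le2\exp(Cu^2|J|-10y)\qquad(0<y\le Mp).\label{tail}
\end{equation}
Let $G=\{Z_{\{1,\dots,N\}}\le Mp\}$ and $\tilde\E F=\E(FI_G)$. Then
$\PP(G^c)\le e^{-9Mp}$ and $\tilde\E e^{2Z_J}\le e^{Cu^2|J|}$. Moreover,
\begin{equation}
\tilde\E(e^{2Z_J}I_{Z_J>q/10})\le e^{-3q/4}\qquad\text{if }|J|\le n^{\rho/2}.
\label{loc}
\end{equation}

Let $F_J=\prod_{j\in J}f_j(U_j)$, where the $f_j$ are locally Lipschitz and
$|f_j(x)|+|f_j'(x)|\le10e^{2\theta|x|}$. The components of $J$ are its maximal
intervals. We claim that
\begin{equation}
\Big|\tilde\E F_J-\prod_{P\text{ component of }J}\tilde\E F_P\Big|\le e^{-3Mp}.
\label{fac2}
\end{equation}
Multiply $F_J$ by a Lipschitz function of $Z_J$ which equals $1$ on $[0,Mp]$
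and vanishes beyond $Mp+1$. This does not change it on $G$, and its supremum
and Lipschitz constant become at most $e^{2Mp+o(p)}$. By (\ref{D}) and the
bound on $\PP(G^c)$, splitting off the last component therefore causes an
error at most $e^{-4Mp}$. The factors already split off have product at most
$e^{Cp}$. Iteration proves (\ref{fac2}).

\medskip\noindent\emph{Step 2: short sets.} Let
$\varphi_J(z)=\tilde\E e^{zU_J}$ and
$H^J(z)=\sum_{k=2}^q\Gamma_k(U_J)z^k/k!$. Put $h_j=H^{\{j\}}$,
$w_j=H^{\{j,j+1\}}-h_j-h_{j+1}$ and
\[
\psi_J=\exp\Big(\sum_{j\in J}h_j+\sum_{j:\ j,j+1\in J}w_j\Big).
\]
For $\rho$ small we have $\theta(Cq)^C\le1/2$ and $(m/q)^\gamma\ge q^2$. Lemma
\ref{LA} then gives, for all $J$,
\begin{equation}
|h_j|\le Cu^2,\qquad|w_j|\le C\theta^2,\qquad
e^{H^J}=\psi_J(1+O(e^{-q})).\label{hw}
\end{equation}
Indeed, $w_j$ collects the tuples of indices that straddle one boundary, and
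the tuples omitted from $\psi_J$ have diameter at least $m$. In particular
$\psi_J(s)\ge e^{-Cu^2|J|}\ge e^{-Cp}$. Lemma \ref{LB}(ii), (\ref{loc}) and
(\ref{hw}) yield
\begin{equation}
|\varphi_J(z)-\psi_J(z)|\le e^{-q/2}\qquad\text{if }|J|\le n^{\rho/2}.
\label{short}
\end{equation}
By (\ref{blk}), also $\E e^{zU_j}=e^{h_j(z)}+O(e^{-q/2})$.

\medskip\noindent\emph{Step 3: a small gain on each block.} Let
$Y_j=e^{zU_j}$ and $0<\eta<1$. Then
\[
|Y_j-\eta|\le\frac{|Y_j-\eta|^2+|Y_j|^2}{2|Y_j|}
=e^{sU_j}-\eta\cos(tU_j)+\frac{\eta^2}2e^{-sU_j}.
\]
The imaginary part of $h_j(it)$ is $O(m\theta^3)=o(1)$. Hence, for some
constant $C_0$, we have $\E\cos(tU_j)\ge e^{-C_0u^2}$ and
$\E e^{\pm sU_j}\le e^{C_0u^2}$. Take $\eta=e^{-2C_0u^2}$. Then
$\E|Y_j-\eta|\le(1-\frac12e^{-4C_0u^2})\E e^{sU_j}$, and for $\delta$ small
\begin{equation}
\E|Y_j-\eta|\le(1-4\omega)e^{h_j(s)}.\label{gain}
\end{equation}

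\noindent\emph{Step 4: the gains multiply.} Let $\alpha=\ell/(\ell-1)$ and
$F_j=|Y_j-\eta|^\alpha$. We first show that
\begin{equation}
\tilde\E\prod_{j\in J}F_j\le2\prod_{j\in J}(1-3\omega)e^{h_j(s)}
\qquad\text{if }|J|<\ell.\label{group}
\end{equation}
Let $U_j'$ be $U_j$ without its last $g=\lceil q^{2/\gamma}\rceil$ terms. For
$\rho$ small, $e\|\theta(U_j-U_j')\|_q\le eK\theta gq^b\le n^{-\rho}$. Put
\[
Y_j'=e^{zU_j'},\qquad
F_j'=\min\big(e^q,(|Y_j'-\eta|+2n^{-\rho}|Y_j'|)^\alpha\big).
\]
If $Z_J\le q/10$ and $\theta|U_j-U_j'|\le n^{-\rho}$ for all $j\in J$, then
$F_j\le F_j'$ for all $j\in J$. By (\ref{loc}) and Markov's inequality, the
complementary event contributes at most $e^{-q/2}$ to the left side of
(\ref{group}).

Products of the $F_j'$ have supremum and Lipschitz constant at most
$e^{3q\ell}$, whereas $g^\gamma\ge q^2$. So (\ref{D}) gives
$\E\prod F_j'\le\prod\E F_j'+e^{-q}$. From (\ref{blk}) and the inequality
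$x^\alpha\le x+C(1+x^3)/\ell$ we get
$\E F_j'\le\E|Y_j-\eta|+e^{Cu^2}/\ell$. For $\delta$ small, (\ref{gain}) now
implies (\ref{group}).

Let $I$ be any interval. H\"older's inequality gives
\[
\tilde\E\prod_{j\in I}|Y_j-\eta|\le\prod_{a=1}^{\ell}
\Big(\tilde\E\prod_{j\in I,\ j\not\equiv a\ (\mathrm{mod}\ \ell)}F_j\Big)^{1/\ell}.
\]
Each index set on the right has at most $|I|/\ell+2$ components, all of size
less than $\ell$. Apply (\ref{fac2}) and (\ref{group}). The error $e^{-3Mp}$
is negligible, since the right sides of (\ref{group}) have product at least
$e^{-Cp}$. As $u^2/\ell+\theta^2=o(\omega)$, we obtain
\begin{equation}
\tilde\E\prod_{j\in I}|Y_j-\eta|\le8(1-\omega)^{|I|}\psi_I(s).\label{long}
\end{equation}

\noindent\emph{Step 5: comparison.} Define
\[
\hat\varphi_J=\sum_{J'\subset J}(-\eta)^{|J\setminus J'|}\varphi_{J'}
=\tilde\E\prod_{j\in J}(Y_j-\eta),\qquad
\hat\psi_J=\sum_{J'\subset J}(-\eta)^{|J\setminus J'|}\psi_{J'} .
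\]
Write $e^{w_j}=1+(e^{w_j}-1)$ and expand. This expresses $\hat\psi_I$ as a sum
over sets of edges $\{j,j+1\}\subset I$. Each chosen edge gives a factor
$O(\theta^2)$, each endpoint $j$ of a chosen edge gives $e^{h_j}$, and every
other $j$ gives $e^{h_j}-\eta$. By (\ref{gain}) and the end of Step 2,
$|e^{h_j(z)}-\eta|\le(1-3\omega)e^{h_j(s)}$ and $|e^{h_j(z)}|\le2e^{h_j(s)}$.
Hence $|\hat\psi_I|\le(1-\omega)^{|I|}\psi_I(s)$. Use this bound and
(\ref{long}) if $|I|>n^{\rho/2}$, and (\ref{short}) otherwise. For every
interval $I$ we get
\begin{equation}
|\hat\varphi_I(z)-\hat\psi_I(z)|\le n^{-10}\psi_I(s).\label{hat}
\end{equation}

Set
\[
\varphi_I^*=\sum_{J\subset I}\eta^{|I\setminus J|}
\prod_{P\text{ component of }J}\hat\varphi_P .
\]
Since $\varphi_I=\sum_{J\subset I}\eta^{|I\setminus J|}\hat\varphi_J$,
(\ref{fac2}) gives $|\varphi_I-\varphi_I^*|\le e^{-p}\psi_I(s)$. The same
expression with $\hat\psi_P$ equals $\psi_I$, because $\psi$ factorizes
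exactly over components. In each product, replace the factors one at a time,
from right to left. This gives the identity
\begin{equation}
\varphi_I^*-\psi_I=\sum_{P}\eta^{e(P)}\,\varphi^*_{I_-}\,
(\hat\varphi_P-\hat\psi_P)\,\psi_{I_+}.\label{duh}
\end{equation}
Here $P$ runs over the nonempty subintervals of $I$, and $e(P)\le2$ is the
number of neighbors of $P$ in $I$. The intervals $I_-$ and $I_+$ are what
remains of $I$, on the left and on the right, after $P$ and its neighbors are
removed.

We now prove by induction on the length of $I$ that
\begin{equation}
|\varphi_I(z)-\psi_I(z)|\le n^{-5}\psi_I(s)\qquad\text{for all }|z|\le\theta.
\label{ind}
\end{equation}
For shorter intervals $J$, use (\ref{ind}) at $z$ and at $s$, together with
$|\varphi_J(z)|\le\varphi_J(s)$. It follows that $|\varphi_J^*(z)|$ and
$|\psi_J(z)|$ are at most $2\psi_J(s)$. By (\ref{hw}),
$\psi_{I_-}(s)\psi_P(s)\psi_{I_+}(s)\le e^{Cu^2}\psi_I(s)\le n\psi_I(s)$. So
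(\ref{hat}) bounds the modulus of (\ref{duh}) by $4n^{-7}\psi_I(s)$, and
(\ref{ind}) follows.

Take $I=\{1,\dots,N\}$. By (\ref{hw}) and (\ref{tailser}),
$\psi_I=e^{H_n}(1+o(n^{-3}))$. This proves (\ref{lapl}).

\subsection{Proof of Theorem \ref{opt}}

Constants may now depend on $\varepsilon$. Put $x=\varepsilon\Lambda_n$ and
$y=x\sigma_n$. For sets $A,B$ at distance $r$, let $A^+$ be the
$r/2$-neighborhood of $A$, and let $\partial A^+$ be the set of its sites
having a neighbor outside it. For both examples we check the following
property.

\medskip\noindent\textbf{(P)} The law of $(X_A,X_B)$ is within
$C|\partial A^+|\exp(-cr^\gamma)$ of a product law, in total variation.

\medskip\noindent This implies (\ref{D}). For two half-lines
$|\partial A^+|=1$, and we get the bound on $\beta(r)$.

\medskip\noindent\textbf{The case $\frac d{2\gamma}+b<1$.} We choose
$\ell_1<\ell_2<\cdots$ in $\mathcal N$, each large enough in terms of the
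previous ones, and put $\ell_0=0$. At level $j$, let $n=\ell_j^d$ and define
$\theta$, $m$ and $r_j$ by
\[
\tanh\theta=x/\sqrt n,\qquad m=\lceil9(2^{d+1}+2)\theta^{-2}\log n\rceil,
\qquad r_j=\lceil(2m)^{1/d}\rceil .
\]
Divide every cube of side $\ell_j$, in the same way, into $N$ boxes with sides
between $r_j$ and $2r_j$, called cells. We may assume that
$r_j\ge2\ell_{j-1}$ and $N>\max(k_*,2^d)$. Since
$\Lambda_n^{2+2d/\gamma}=n\log n$,
\begin{equation}
N\log n\asymp x^2\asymp r_j^\gamma .\label{match}
\end{equation}

\noindent\emph{Construction.} Give each site a mark of level $j$ with
probability $\ell_j^{-2d}$, independently over sites and levels. A window of
level $j$ is a cube of side $\ell_j$ whose marks of level $j$ are exactly its
corners. Windows of one level are disjoint: if two distinct cubes of equal
size meet and are not disjoint in their interiors, one contains a corner of
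the other which is not one of its own corners. Cubes that only share boundary
sites are dealt with by the next definition.

A site of a window is free if it is not on the boundary of that window and
lies in no window of lower level. Thus the sets of free sites of distinct
windows are disjoint, and this is the only form of disjointness that we use. A
window is active if at least half of each of its cells is free. In that case
we select the first $m$ free sites of each cell, in lexicographic order.

Start with independent symmetric signs. For a cell $a$ of an active window,
let $\xi_a$ be the indicator that its selected signs have sum at least
$m\theta/2$. Let $\pi=\E\xi_a$ and $f_a=(\xi_a-\pi)/(1-\pi)$. Hoeffding's
inequality gives $\pi\le n^{-2^{d+1}-2}$. Given the marks, we change the law
of the selected signs of each active window, independently, by the density
\begin{equation}
1+\frac{1-\pi}\pi\prod_af_a .\label{dens}
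\end{equation}
This is a probability density, because the $f_a$ are independent, centered and
take the values $1$ and $-\pi/(1-\pi)$. It leaves unchanged the law on any set
that misses a cell. It equals $1/\pi$ when all $\xi_a=1$. Its $L^1$ distance
from $1$ is at most $(2\pi)^N/\pi\le\exp(-cr_j^\gamma)$, by (\ref{match}).

The resulting field is strictly stationary, and any $k_*$ of its signs are
independent. So $\sigma_n^2=n$, and $H_n$ is the Taylor polynomial of
$n\log\cosh z$.

\medskip\noindent\emph{Property (P).} Call the $\ell_{j-1}$-neighborhood of a
cube of side $\ell_j$ its halo. The marks in the halo determine whether the
cube is an active window, and which sites are selected. Delete the factors
(\ref{dens}) of all windows whose halo meets both $A^+$ and its complement.
After this, $X_A$ and $X_B$ are independent.

The halo of a deleted window contains a site of $\partial A^+$, and one of its
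cells lies within $3r_j$ of that site. If $3r_j<r/2-1$, this cell misses
$A\cup B$, so the deletion has no effect on $(X_A,X_B)$. Otherwise its effect
is at most $\exp(-cr_j^\gamma)$. The expected number of deleted windows of
each level is at most $C|\partial A^+|$. Summing over $j$ proves (P).

\medskip\noindent\emph{The tail.} Let $V=\{1,\dots,\ell_j\}^d$. The windows of
levels below $j$ cover a finitely dependent random set of density less than
$1/4$. So, for $\ell_j$ large, $V$ is an active window with probability at
least $n^{-2^{d+1}}/2$. Fix marks for which it is. Windows of higher level
have no effect on $X_V$. Let $\PP_0$ be the conditional law without the factor
(\ref{dens}) of $V$, and let $Q$ be proportional to $e^{\theta S_n}\PP_0$.

Under $\PP_0$ we have $S_n=S'+S''$, where $S'$ is the sum of the $n'\ge n/2$
free signs, which are independent. The sum $S''$ is independent of these signs
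and consists of independent groups of at most $\ell_{j-1}^d$ signs. As any
$k_*$ signs are independent,
\[
\log\E_0e^{zS''}=(n-n')\log\cosh z+O(n|z|^{k_*+1})
\]
in a complex neighborhood of $0$. The neighborhood and the constant depend
only on $\ell_{j-1}$. Therefore $\E_0e^{\theta S_n}\sim\cosh^n\theta$. Under
$Q$, the variable $S''$ has mean $(n-n')\tanh\theta+o(1)$ and variance at most
$n$.

Chebyshev's inequality for $S''$ and the de Moivre--Laplace local theorem for
$S'$ give $Q(y<S_n\le y+2)\ge cn^{-1/2}$. By Hoeffding's inequality,
$Q(\xi_a=0\text{ for some }a)\le Ne^{-m\theta^2/9}\le n^{-5}$. Hence
\[
\PP_0(S_n>y,\text{ all }\xi_a=1)\ge cn^{-1/2}e^{-\theta y}\cosh^n\theta .
\]
On this event the density (\ref{dens}) equals $1/\pi$. Averaging over the
marks, we get $\PP(S_n>y)\ge cn^{3/2}e^{-\theta y}\cosh^n\theta$. On the other
hand, $H_n$ is convex near $0$, so
\[
(1-\Phi(x))e^{L_n(x)}\le e^{H_n(\theta)-\theta y}\sim e^{-\theta y}\cosh^n\theta .
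\]
Thus $R_n(x)\ge cn^{3/2}$ along the chosen sequence.

\medskip\noindent\textbf{The case $\frac d{2\gamma}+b\ge1$.} Here
$\nu=d/\gamma+b$, and the obstruction is the classical one of a single large
jump. Let $E_i$, $i\in\mathbf Z^d$, be independent, equal to a standard
exponential variable with probability $\kappa$ and to $0$ otherwise. Let
$\zeta_i$ be independent symmetric signs, and let
$B_i=\{j:|j-i|<E_i^{1/\gamma}\}$. Put $X_j=\zeta_iE_i^b$, where $i$ has the
largest $E_i$ among the balls containing $j$. Put $X_j=0$ if there is no such
ball.

Condition (\ref{T}) follows from $\E|X_0|^k\le\E(E_0^{bk}|B_0|)$. Suppose that
no ball of radius at least $r/2-1$ meets $\partial A^+$. Then $X_A$ is
determined by the centers in $A^+$, and $X_B$ by the other centers. This gives
(P). Conditioning on the $E_i$, we find
\[
n\E X_0^2\le\sigma_n^2\le n\E(E_0^{2b}|B_0|^2)\le C\kappa n .
\]

Let $t=(2y)^{1/\nu}$ and let $i$ be a central site of $V$. With probability at
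least $c\kappa e^{-t}$, we have $t\le E_i\le t+1$ and $\zeta_i=1$, and no
other ball with $E_{i'}\ge t$ meets $V$. For large $n$ the ball $B_i$ then
lies in $V$ and contributes at least $t^\nu=2y$ to $S_n$. The rest of the sum
is conditionally symmetric. Since $\Lambda_n\sqrt n=\Lambda_n^{2\nu}$, we have
$t\le x^2/4$ if $\kappa$ is small. So $\PP(S_n>y)\ge c\kappa e^{-x^2/4}$,
whereas $L_n(x)=o(x^2)$. Thus $R_n(x)\to\infty$.

\medskip\noindent\textbf{The exponent $\nu$.} Suppose that these examples
satisfied (\ref{cb}) with some $\nu'\in(1,\nu)$. The case of Section \ref{s2}
without a logarithm uses only (\ref{cb}). It would give Cram\'er's formula for
$x=o(n^{1/(4\nu'-2)})$, possibly with a larger $k_*$. Increasing $k_*$ changes
$L_n(\varepsilon\Lambda_n)$ by $o(1)$. So we would have
$R_n(\varepsilon\Lambda_n)\to1$, a contradiction.

\section{Appendix}

The first lemma is a rough form of the standard estimate of joint cumulants.

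\begin{lemma}\label{LA}
Assume (\ref{T}) and (\ref{D}). If $\{i_1,\dots,i_k\}$ has diameter $h$, then
\[
|\Gamma(X_{i_1},\dots,X_{i_k})|\le(Ck)^{Ck}\exp(-c(h/k)^\gamma).
\]
With other constants, the same bound holds for the sum of these moduli over
all tuples with given $i_1$ and diameter at least $h$.
\end{lemma}

\noindent\textbf{Proof.} The cumulant is a polynomial in the mixed moments,
and its coefficients have total modulus at most $k^{2k}$. With (\ref{T}), this
settles $h=0$. If $h>0$, split the indices into two groups at distance
$r\ge h/k$, at a largest gap if $d=1$. Truncate the variables at the level $T$
given by $T^k=\exp(r^\gamma/(3K))$. By (\ref{T}) and (\ref{D}), each mixed
moment factorizes over the two groups up to
$(Ck)^{Ck}(T^ke^{-r^\gamma/K}+T^{-k})$. The polynomial vanishes when all
moments factorize, which proves the first assertion. For the second, sum over
the diameters $h'\ge h$, each of which accounts for at most $(2h'+1)^{dk}$
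tuples.

\begin{lemma}\label{LB}
Let $q\ge2$ be even, and let $S$ be centered with
$|\Gamma_k(S)|\le nD^k(k!)^\nu$ for $2\le k\le q$. Put
$H(z)=\sum_{k=2}^q\Gamma_k(S)z^k/k!$.

(i) We have $\|S\|_q\le C_\nu D(\sqrt{qn}+q^\nu)$.

(ii) There is $C_2=C_2(\nu,D)\ge1$ with the following property. If
$q\ge C_2n\theta^2$ and $C_2\theta q^{\nu-1}\le1$, then
$\PP(\theta|S|>q/10)\le e^{-3q}$ and, for $|z|\le\theta$,
\[
|H(z)|\le q/2,\qquad
\E(e^{zS}I_{\theta|S|\le q/10})=e^{H(z)}+O(e^{-q}).
\]
\end{lemma}

\noindent\textbf{Proof.} If $2D|z|q^{\nu-1}\le1$, then for every $j\ge2$
\begin{equation}
\sum_{k=j}^q\frac{|\Gamma_k(S)z^k|}{k!}
\le n(D|z|)^j\sum_{k\ge j}k^{j(\nu-1)}2^{j-k}\le C_{\nu,j}\,n(D|z|)^j .
\label{tailser}
\end{equation}
The Taylor coefficients $e_k$ of $e^H$ equal $\E S^k/k!$ for $k\le q$.
Cauchy's inequality on the circle of radius
$\min(\sqrt{q/n},q^{1-\nu})/(2D)$ gives (i).

For (ii), choose $C_2$ so that (\ref{tailser}) applies and $|H|\le q/2$ for
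$|z|\le1000\theta$. Then $|e_k|\theta^k\le e^q1000^{-k}$ for all $k$. So the
terms of degree at least $q$ in $e^{H(z)}$ sum to $O(e^{-q})$. Also, with
$W=\theta|S|$, we have $\E(10W/q)^q\le(e/100)^q\le e^{-3q}$, which gives the
tail bound. Let $T=\sum_{k<q}(zS)^k/k!$. If $W\le q/10$, then
$|e^{zS}-T|\le2W^q/q!$. Otherwise $|T|\le e^{q/10}(10W/q)^q$. Both bounds have
expectation $O(e^{-q})$.

\begin{lemma}\label{LC}
Assume (\ref{D}). Let $U_1,\dots,U_N$ be sums over sets at mutual distances at
least $r$, with at most $n'$ sites in all. If $d=1$, let these sets be ordered
from left to right. Suppose that $0<\lambda\le1$, $y>0$,
$Kn'^Ke^{2y-r^\gamma/K}\le1$, and $\E\exp\min(\lambda|U_j|,y)\le\mu$ for all
$j$. Then
\[
\PP\Big(\lambda\sum_{j=1}^N|U_j|\ge y\Big)\le(\mu+1)^Ne^{-y}.
\]
\end{lemma}

\noindent\textbf{Proof.} Let $F_j=\exp\min(\lambda\sum_{i\le j}|U_i|,y)$. Then
$1\le F_j\le F_{j-1}\exp\min(\lambda|U_j|,y)$. Both factors have supremum and
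Lipschitz constant at most $e^y$. By (\ref{D}),
$\E F_j\le\mu\E F_{j-1}+1\le(\mu+1)\E F_{j-1}$. Conclude by Markov's
inequality.

\end{document}
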